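\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{pro}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\U{\mathcal{U}}
\def\H{\mathcal{H}}
\def\F{\mathcal{F}}
\def\A{\mathcal{A}}
\def\B{\mathcal{B}}

\title{The Carleson embedding constant on the unit ball in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\noindent{\bf Abstract.} We show that the best constant in the reproducing kernel form of the Carleson embedding theorem on the unit ball of $\C^n$ grows exponentially with $n$. It lies between $2^{(n-1)/2}$ and $Cn^4(3/2)^n$. Similar estimates hold for Fock and Bergman spaces.

\section{Introduction}

Let $H^2(\mathbb{B}_n)$ be the Hardy space of the unit ball of $\C^n$, with reproducing kernel $(1-\langle z,w\rangle)^{-n}$. To a positive Borel measure $\mu$ on $\mathbb{B}_n$ one attaches the two quantities
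\begin{align*}
\A(\mu)=\sup_{\|f\|=1}\int |f|^2\,d\mu,\qquad
\B(\mu)=\sup_{w\in\mathbb{B}_n}\int\frac{(1-|w|^2)^n}{|1-\langle z,w\rangle|^{2n}}\,d\mu(z).
\end{align*}
The second one tests the embedding $H^2\subset L^2(\mu)$ on the normalized reproducing kernels only, so $\B(\mu)\le\A(\mu)$. The theorems of Carleson \cite{Ca} ($n=1$) and H\"ormander \cite{Ho} give the converse, often called the reproducing kernel thesis:
\begin{align}\label{RKT}
\A(\mu)\le C_n\,\B(\mu).
\end{align}
From now on $C_n$ is the smallest constant for which \eqref{RKT} holds for every $\mu$.

The classical proofs go through covering lemmas and yield constants exponential in $n$. Petermichl, Treil and Wick \cite{PTW} replaced the covering lemma by Green's formula for the invariant Laplacian, in the form of Uchiyama's lemma (see also \cite{Ni}), and obtained
\begin{align}\label{PTW}
C_n\le e\,\frac{(2n)!}{(n!)^2},\qquad\text{which is of order } \frac{4^n}{\sqrt n}.
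\end{align}
This leaves open whether the dimension has to appear at all. The question is natural, because exponential constants produced by covering arguments are sometimes spurious: the $L^p$ bounds for the Hardy--Littlewood maximal function over Euclidean balls, $p>1$, do not depend on the dimension \cite{SS}. We know of no improvement of \eqref{PTW} for large $n$, and of no lower bound for $C_n$ tending to infinity.

The same question can be asked for the Bergman spaces of the ball \cite{CW} and for Fock spaces \cite{IZ}. In the latter case it asks how far the norm of a positive Toeplitz operator can exceed the supremum of its Berezin transform. On $\C^d$ the mean value inequality bounds the ratio by $2^d$ (see the Appendix).

The purpose of this paper is to prove that there is no dimension free version of \eqref{RKT}, and to locate the rate of growth between $\sqrt2=1.414\ldots$ and $1.5$.

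\begin{theo}\label{TH}
There is an absolute constant $C$ such that
\begin{align}\label{main}
2^{\frac{n-1}{2}}\le C_n\le C\,n^4\Big(\frac32\Big)^n,\qquad \forall n\ge3 .
\end{align}
\end{theo}

\noindent{\bf Remarks.} 1. The lower bound persists if $\B(\mu)$ is replaced by the smaller supremum over $w\in\operatorname{supp}\mu$.

2. For the Fock space on $\C^d$ the best constant lies between $2^{d/2}$ and $(3/2)^d$, see Theorem \ref{THF}. Weighted Bergman spaces are treated in Theorem \ref{THB}.

3. We do not determine the exact base of the exponential. We expect it to be $\sqrt2$, but we have no proof of this.

\subsection{Idea of the proof of Theorem \ref{TH}}

We work on the Siegel domain. There the Fourier transform in the central variable decomposes $H^2$ into Fock spaces on $\C^{n-1}$, indexed by a frequency $\xi>0$.

For the lower bound we take a measure which is invariant under central translations and lives above the real subspace $\R^{n-1}$. In each Fock space, the two quantities to be compared are then Gaussian integrals, and their ratio is $2^{(n-1)/2}$.

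For the upper bound, let $h$ be the height of a point $p$, and let $p^{[n]}$ be the point above $p$ at height $(n+1)h$. We write
\begin{align*}
f(p)=f(p^{[n]})+\big(f(p)-f(p^{[n]})\big).
\end{align*}
The first term is the remote part. We estimate it by the method of \cite{PTW}. The factor $4^n$ in \eqref{PTW} comes from a mean value inequality at $p$, and it disappears when that inequality is used at $p^{[n]}$.

The second term is the local part. Only polynomially many narrow bands of frequencies contribute to it. On each band we have to bound an integral operator whose kernel is essentially the normalized Fock kernel $K$, while $\B(\mu)$ controls $|K|^2$. The link between the two is that
\begin{align*}
\Big(\frac32\Big)^{n-1}K\,|K|-K\quad\text{is a positive definite kernel.}
\end{align*}
Since $K|K|$ has modulus $|K|^2$, Schur's test then applies.

\subsection{Plan of the paper}

Section \ref{S2} collects the facts we need about the Siegel domain, and Section \ref{S3} contains the kernel inequality just stated. Fock spaces are treated in Section \ref{S4}, the Hardy space in Section \ref{S5}, and Bergman spaces in Section \ref{S6}. The Appendix compares our argument with the mean value inequality.

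\subsection{Notation}

The letters $c,C$ denote positive absolute constants, which may change at each occurrence. Lebesgue measure is written $dV$, and $d=n-1$. For two kernels, $K\preceq H$ means that $H-K$ is positive definite in the wide sense, i.e.\ $\sum c_i\overline{c_j}(H-K)(p_i,p_j)\ge0$ for all finite families $(c_i,p_i)$.

\section{Background on the Siegel domain}\label{S2}

Let $\U=\{(z,\zeta)\in\C^d\times\C:\ \operatorname{Im}\zeta>|z|^2\}$. We write its points as
\begin{align*}
p&=(z,\zeta)=[z,x,h], & \zeta&=x+i(h+|z|^2),\\
q&=(w,\eta)=[w,y,k], & \eta&=y+i(k+|w|^2),
\end{align*}
with $h,k>0$, and we put
\begin{align}\label{rho}
\rho(p,q)=\frac{\zeta-\bar\eta}{2i}-\langle z,w\rangle
=\frac{h+k+|z-w|^2}{2}-i\Big(\frac{x-y}{2}+\operatorname{Im}\langle z,w\rangle\Big).
\end{align}
For $\nu\ge n$, let $\H_\nu$ be the Hilbert space with reproducing kernel $\rho^{-\nu}$. For a positive measure $\mu$ on $\U$, set
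\begin{align*}
\A_\nu(\mu)=\sup_{\|f\|=1}\int|f|^2d\mu,\qquad
\B_\nu(\mu)=\sup_{q\in\U}\int\frac{k^\nu}{|\rho(p,q)|^{2\nu}}\,d\mu(p).
\end{align*}
Let $C_{n,\nu}$ be the best constant in $\A_\nu\le C_{n,\nu}\B_\nu$. A measure with $\B_\nu(\mu)<\infty$ is finite on compact sets.

The Cayley map $\Phi(z,\zeta)=(2z,\,i-\zeta)/(\zeta+i)$ sends $\U$ onto $\mathbb{B}_n$, and
\begin{align*}
1-\langle\Phi p,\Phi q\rangle=\frac{4\rho(p,q)}{(\zeta+i)\overline{(\eta+i)}} .
\end{align*}
Hence $F\mapsto2^\nu(\zeta+i)^{-\nu}F\circ\Phi$ is unitary from the space with kernel $(1-\langle z,w\rangle)^{-\nu}$ onto $\H_\nu$. It preserves normalized kernels up to unimodular factors. Absorbing the weight into the measure, we see that $C_n=C_{n,n}$. For $\nu>n$, $C_{n,\nu}$ is the corresponding constant for the Bergman space of $\mathbb{B}_n$ with weight $(1-|z|^2)^{\nu-n-1}$.

For $\xi>0$, let $\F_\xi$ be the Fock space of entire functions on $\C^d$ with
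\begin{align*}
\|g\|_\xi^2=\Big(\frac\xi\pi\Big)^d\int|g(z)|^2e^{-\xi|z|^2}dV(z)<\infty .
\end{align*}
Its reproducing kernel is $e^{\xi\langle z,w\rangle}$. The formula
\begin{align}\label{Lap}
\rho^{-\nu}=\frac1{\Gamma(\nu)}\int_0^\infty\xi^{\nu-1}e^{-\xi\rho}\,d\xi
\end{align}
leads to the following Paley--Wiener description (see \cite{OV,AMPS}). The elements of $\H_\nu$ are exactly the functions
\begin{align}\label{PW}
f(z,\zeta)=\int_0^\infty f_\xi(z)e^{i\xi\zeta/2}d\xi,\qquad
\|f\|^2=\Gamma(\nu)\int_0^\infty\|f_\xi\|_\xi^2\,\xi^{1-\nu}d\xi<\infty .
\end{align}
If $f$ is a reproducing kernel, then each $f_\xi$ is a multiple of a reproducing kernel of $\F_\xi$. Plancherel's theorem gives
\begin{align}\label{Pl}
\int_\R|f[z,x,h]|^2dx=4\pi\int_0^\infty|f_\xi(z)|^2e^{-\xi(h+|z|^2)}d\xi .
\end{align}

For $s\ge0$, put $p^{[s]}=[z,x,(1+s)h]$, and let $\mu_s$ be the image of $\mu$ under $p\mapsto p^{[s]}$. By \eqref{rho}, this map increases $\operatorname{Re}\rho(p,q)$ and leaves $\operatorname{Im}\rho(p,q)$ unchanged. Therefore
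\begin{align}\label{mono}
\B_\nu(\mu_s)\le\B_\nu(\mu),\qquad\forall s\ge0 .
\end{align}

Finally, we record the form of Schur's test that will be used.

\begin{lem}\label{Schur}
Let $K$ be the reproducing kernel of a Hilbert space of functions on an open subset of $\C^N$. Assume that $K$ and $H$ are continuous, that $K\preceq H$, and that $|H(p,q)|\le G(p,q)m(p)m(q)$ with $G$ symmetric and $G,m\ge0$. Then, for every locally finite positive measure $\mu$ and every $f$ in the space,
\begin{align*}
\int|f|^2d\mu\le S\,\|f\|^2,\qquad S=\sup_q\int G(p,q)\,m(p)^2\,d\mu(p).
\end{align*}
\end{lem}

\begin{proof}
Let $u$ be bounded and compactly supported. The reproducing property gives
\begin{align*}
\Big|\int f\bar u\,d\mu\Big|^2\le\|f\|^2\iint K(p,q)\overline{u(p)}u(q)\,d\mu(p)\,d\mu(q).
\end{align*}
We may replace $K$ by $H$ on the right. Since
\begin{align*}
2|u(p)u(q)|m(p)m(q)\le|u(q)|^2m(p)^2+|u(p)|^2m(q)^2,
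\end{align*}
the double integral is at most $S\int|u|^2d\mu$. It remains to take for $u$ the restriction of $f$ to an arbitrary compact set.
\end{proof}

\section{A lemma on Gaussian kernels}\label{S3}

Denote the normalized Fock kernel by
\begin{align*}
K_\xi(z,w)=e^{\xi(\langle z,w\rangle-|z|^2/2-|w|^2/2)},\qquad\text{so that}\quad|K_\xi(z,w)|=e^{-\xi|z-w|^2/2}.
\end{align*}
The next lemma is the source of the number $3/2$. It is in the spirit of the expansion of twisted Gaussians into Laguerre functions (see \cite{Fo}), but we give a direct proof.

\begin{lem}\label{key}
On $\C^d$, for every $\xi>0$,
\begin{align}\label{keyeq}
K_\xi\preceq\Big(\frac32\Big)^dK_\xi\,|K_\xi| .
\end{align}
\end{lem}

\begin{proof}
By dilation we may take $\xi=1$. Both sides factor over the coordinates, and by Schur's product theorem, $0\preceq K\preceq H$ and $0\preceq K'\preceq H'$ imply $KK'\preceq HH'$. So we may also take $d=1$. Then
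\begin{align*}
(K_1|K_1|)(z,w)=e^{-|z|^2-|w|^2}\,e^{\frac32z\bar w+\frac12\bar zw}.
\end{align*}
Given a finite family $(c_i,z_i)$, put $u_{j,l}=\sum_ic_ie^{-|z_i|^2}z_i^j\bar z_i^{\,l}$. Expanding the exponential, we get
\begin{align}\label{Q1}
\sum_{i,i'}c_i\overline{c_{i'}}(K_1|K_1|)(z_i,z_{i'})=\sum_{j,l\ge0}\gamma_{j,l}|u_{j,l}|^2,\qquad\gamma_{j,l}=\frac{(3/2)^j\,2^{-l}}{j!\,l!}.
\end{align}
On the other hand, $e^{-|z|^2/2}z^m=e^{-|z|^2}\sum_lz^{m+l}\bar z^{\,l}/(2^ll!)$. Thus
\begin{align}\label{Q2}
\sum_{i,i'}c_i\overline{c_{i'}}K_1(z_i,z_{i'})=\sum_{m\ge0}\frac1{m!}\Big|\sum_{l\ge0}\frac{u_{m+l,l}}{2^l\,l!}\Big|^2 .
\end{align}
For every $m$,
\begin{align*}
\frac1{m!}\sum_{l\ge0}\frac1{(2^l\,l!)^2\,\gamma_{m+l,l}}
=\Big(\frac23\Big)^m\sum_{l\ge0}\binom{m+l}{l}3^{-l}=\frac32 .
\end{align*}
By the Cauchy--Schwarz inequality, \eqref{Q2} is at most $\frac32\sum_{m,l}\gamma_{m+l,l}|u_{m+l,l}|^2$. This does not exceed $\frac32$ times \eqref{Q1}.
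\end{proof}

\section{The case of Fock spaces}\label{S4}

For a positive measure $\sigma$ on $\C^d$, put
\begin{align*}
a_\xi(\sigma)=\sup_{\|g\|_\xi=1}\int|g(z)|^2e^{-\xi|z|^2}d\sigma(z),\qquad
b_\xi(\sigma)=\sup_{w\in\C^d}\int e^{-\xi|z-w|^2}d\sigma(z).
\end{align*}
As before, $b_\xi$ is what one obtains by testing on the normalized reproducing kernels.

\begin{theo}\label{THF}
For every $\sigma$ we have $a_\xi(\sigma)\le(3/2)^d\,b_\xi(\sigma)$. For Lebesgue measure $\sigma_0$ on $\R^d\subset\C^d$,
\begin{align}\label{real}
b_\xi(\sigma_0)=\Big(\frac\pi\xi\Big)^{d/2},\qquad a_\xi(\sigma_0)\ge\Big(\frac{2\pi}\xi\Big)^{d/2}.
\end{align}
\end{theo}

\begin{proof}
The functions $g(z)e^{-\xi|z|^2/2}$, $g\in\F_\xi$, form a Hilbert space with reproducing kernel $K_\xi$. By Lemma \ref{key}, we can apply Lemma \ref{Schur} with $H=(3/2)^dK_\xi|K_\xi|$, $m=1$ and $G=(3/2)^de^{-\xi|z-w|^2}$. This proves the first assertion.

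The value of $b_\xi(\sigma_0)$ is a Gaussian integral. For $0<\tau<1$, let
\begin{align}\label{gtau}
g_{\tau,\xi}(z)=\exp\Big(\frac{\tau\xi}2\sum_{j=1}^dz_j^2\Big).
\end{align}
Then $\|g_{\tau,\xi}\|_\xi^2=(1-\tau^2)^{-d/2}$, and
\begin{align}\label{gtau2}
\int_{\R^d}|g_{\tau,\xi}(t)|^2e^{-\xi|t|^2}dt=\Big(\frac\pi{\xi(1-\tau)}\Big)^{d/2}
=(1+\tau)^{d/2}\Big(\frac\pi\xi\Big)^{d/2}\|g_{\tau,\xi}\|_\xi^2 .
\end{align}
Letting $\tau\to1$ gives \eqref{real}.
\end{proof}

\section{The case of the Hardy space}\label{S5}

Throughout this section $n\ge3$. With Section \ref{S6} in view, Subsections \ref{S51}--\ref{S53} are written for an arbitrary $\nu\ge n$.

\subsection{The lower estimate}\label{S51}

\begin{pro}\label{Plow}
For all $\nu\ge n$, we have $C_{n,\nu}\ge2^{(n-1)/2}$.
\end{pro}

\begin{proof}
Let $\mu$ be the measure $dt\,dx$ on the set $\{[t,x,1]:t\in\R^d,\ x\in\R\}$. By \eqref{Pl},
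\begin{align}\label{muf}
\int|f|^2d\mu=4\pi\int_0^\infty e^{-\xi}\Big(\int_{\R^d}|f_\xi(t)|^2e^{-\xi|t|^2}dt\Big)d\xi .
\end{align}
The function
\begin{align*}
M(\xi)=\frac{4\pi}{\Gamma(\nu)}\,\xi^{\nu-1}e^{-\xi}\Big(\frac\pi\xi\Big)^{d/2}
\end{align*}
attains a finite maximum $M_0>0$ at some $\xi_0>0$, since $\nu-1>d/2$.

If $f$ is a reproducing kernel, the inner integral in \eqref{muf} is at most $b_\xi(\sigma_0)\|f_\xi\|_\xi^2$. In view of \eqref{real} and \eqref{PW}, this gives $\B_\nu(\mu)\le M_0$.

Now let $I$ be a short interval around $\xi_0$, and take $f_\xi=\mathbf 1_I(\xi)\,g_{\tau,\xi}$ with $g_{\tau,\xi}$ as in \eqref{gtau}. By \eqref{gtau2},
\begin{align*}
\int|f|^2d\mu\ge(1+\tau)^{d/2}\,\big(\inf_IM\big)\,\|f\|^2 .
\end{align*}
Shrinking $I$ and letting $\tau\to1$, we obtain $\A_\nu(\mu)\ge2^{d/2}M_0$.
\end{proof}

\subsection{Estimate on one band of frequencies}\label{S52}

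\begin{lem}\label{band}
Let $a>0$ and $I=[a,(1+\frac1\nu)a]$. If $f\in\H_\nu$ and $f_\xi=0$ for $\xi\notin I$, then
\begin{align*}
\int|f(p)|^2e^{ah/\nu}\,d\mu(p)\le C\Big(\frac32\Big)^d\B_\nu(\mu)\,\|f\|^2 .
\end{align*}
\end{lem}

\begin{proof}
Assume that $\B_\nu(\mu)<\infty$, and set
\begin{align*}
T=\frac\nu a,\qquad a_1=\frac{\nu-1}T,\qquad a_2=\frac{\nu-2}T>0 .
\end{align*}
By \eqref{Lap} and \eqref{PW}, the functions under consideration form a closed subspace with reproducing kernel
\begin{align*}
K_I=\frac1{\Gamma(\nu)}\int_I\xi^{\nu-1}e^{-\xi\rho}\,d\xi .
\end{align*}

We first majorize this kernel. By \eqref{rho},
\begin{align*}
e^{-\xi\rho(p,q)}=e^{\xi(ix-h)/2}\;\overline{e^{\xi(iy-k)/2}}\;K_\xi(z,w).
\end{align*}
Put $Z=\rho(p,q)+\frac12|z-w|^2$. Lemma \ref{key} shows that
\begin{align*}
0\preceq e^{-\xi\rho}\preceq(3/2)^de^{-\xi Z},\qquad\forall\xi>0 .
\end{align*}
For $\xi\in I$ we have $1\le T(\xi-a_1)\le2$ and $\xi^{\nu-1}\le e\,a^{\nu-1}$. Hence, for all $\xi>a_1$,
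\begin{align*}
\xi^{\nu-1}\mathbf 1_I(\xi)\le\frac{e^3}2\,a^{\nu-1}\,T(\xi-a_1)\,e^{-T(\xi-a_1)} .
\end{align*}
Integrating against the positive definite kernels $e^{-\xi Z}$, we find
\begin{align*}
K_I\preceq H:=\Lambda\,\frac{Te^{-a_1Z}}{(T+Z)^2},\qquad\Lambda=\frac{e^3}2\Big(\frac32\Big)^d\frac{a^{\nu-1}}{\Gamma(\nu)} .
\end{align*}
Write $\theta=\operatorname{Im}\rho(p,q)$. Since $\operatorname{Re}Z=\frac{h+k}2+|z-w|^2$,
\begin{align*}
|H(p,q)|\le\Lambda\,\frac{Te^{-a_1|z-w|^2}}{T^2+\theta^2}\;e^{-a_1h/2}\,e^{-a_1k/2}.
\end{align*}
We apply Lemma \ref{Schur} to the measure $e^{ah/\nu}d\mu$, with $m=e^{-a_1h/2}$. As $a_1-a/\nu=a_2$, we obtain
\begin{align}\label{J}
\int|f|^2e^{ah/\nu}d\mu\le\Lambda\,\|f\|^2\sup_qJ(q),\qquad J(q)=\int\frac{Te^{-a_2R}}{T^2+\theta^2}\,d\mu(p),
\end{align}
where $R=h+|z-w|^2$.

It remains to bound $J(q)$. For $t\in\R$, the definition of $\B_\nu$ at the point $[w,y+2t,T]$ gives
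\begin{align*}
\int\frac{4^\nu T^\nu}{\big((R+T)^2+4(\theta+t)^2\big)^\nu}\,d\mu(p)\le\B_\nu(\mu).
\end{align*}
Integrate this against $T(T^2+t^2)^{-1}dt$, which has mass $\pi$. For each $p$, keep only the interval $|\theta+t|\le T/(2\sqrt\nu)$. On it,
\begin{align*}
\big((R+T)^2+4(\theta+t)^2\big)^\nu\le e\,(R+T)^{2\nu},\qquad T^2+t^2\le2(T^2+\theta^2).
\end{align*}
It follows that
\begin{align}\label{J1}
\int\frac1{(R+T)^{2\nu}}\,\frac T{T^2+\theta^2}\,d\mu(p)\le2\pi e\sqrt\nu\;4^{-\nu}\,T^{-\nu-1}\,\B_\nu(\mu).
\end{align}
Moreover, $\sup_{s>0}s^{2\nu}e^{-a_2s}=(2\nu/(ea_2))^{2\nu}$ and $\nu\ge3$. Thus
\begin{align}\label{J2}
(R+T)^{2\nu}e^{-a_2R}\le e^{\nu-2}\Big(\frac{2T}e\Big)^{2\nu}\Big(\frac\nu{\nu-2}\Big)^{2\nu}\le C\,4^\nu e^{-\nu}T^{2\nu}.
\end{align}
By \eqref{J1} and \eqref{J2}, $J(q)\le C\sqrt\nu\,e^{-\nu}T^{\nu-1}\B_\nu(\mu)$. Since $aT=\nu$, Stirling's formula yields
\begin{align*}
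\Lambda\,J(q)\le C\Big(\frac32\Big)^d\frac{\nu^{\nu-\frac12}e^{-\nu}}{\Gamma(\nu)}\,\B_\nu(\mu)\le C\Big(\frac32\Big)^d\B_\nu(\mu).
\end{align*}
Together with \eqref{J}, this proves the lemma.
\end{proof}

\subsection{Estimate of the local part}\label{S53}

\begin{pro}\label{Ploc}
For all $\nu\ge n$ and $f\in\H_\nu$,
\begin{align*}
\int|f(p)-f(p^{[\nu]})|^2d\mu(p)\le C\,\nu^4\Big(\frac32\Big)^d\B_\nu(\mu)\,\|f\|^2 .
\end{align*}
\end{pro}

\begin{proof}
Let $r_j=(1+\frac1\nu)^j$ for $j\in\mathbb Z$. Decompose $f=\sum_jf^j$ by restricting the integral in \eqref{PW} to the intervals $[r_j,r_{j+1})$. This decomposition is orthogonal. The derivative $\partial_h$ multiplies $f_\xi$ by $-\xi/2$, so $\|\partial_hf^j\|\le r_j\|f^j\|$.

Put $\omega(s)=s^2e^{-s/\nu}$. For $s\in[r_jh,r_{j+1}h]$ we have $\omega(r_jh)\le s^2e^{-s/(2\nu)}$. As $\ln(1+\frac1\nu)\ge\frac1{2\nu}$,
\begin{align*}
\sum_j\omega(r_jh)\le2\nu\int_0^\infty se^{-s/(2\nu)}ds=8\nu^3,\qquad\forall h>0 .
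\end{align*}
The Cauchy--Schwarz inequality with the weights $\omega(r_jh)$ gives
\begin{align*}
h^2|\partial_hf(p)|^2\le8\nu^3\sum_jr_j^{-2}\,|\partial_hf^j(p)|^2\,e^{r_jh/\nu}.
\end{align*}
Applying Lemma \ref{band} to each $\partial_hf^j$, we get, for every $\mu$,
\begin{align}\label{der}
\int h^2|\partial_hf|^2d\mu\le C\nu^3\Big(\frac32\Big)^d\B_\nu(\mu)\,\|f\|^2 .
\end{align}

Next,
\begin{align*}
f(p^{[\nu]})-f(p)=\int_0^\nu(h\,\partial_hf)(p^{[s]})\,\frac{ds}{1+s}.
\end{align*}
By Minkowski's inequality, the $L^2(\mu)$ norm of this function is at most
\begin{align*}
\ln(1+\nu)\,\sup_{s\ge0}\|h\,\partial_hf\|_{L^2(\mu_s)} .
\end{align*}
We conclude by \eqref{der} applied to $\mu_s$, by \eqref{mono}, and by $\ln^2(1+\nu)\le\nu$.
\end{proof}

\subsection{Estimate of the remote part}\label{S54}

Here $\nu=n$. We begin with a mean value inequality.

\begin{lem}\label{mean}
Let $f$ be holomorphic on $\U$, let $\nu\ge n$, and let $\gamma\in\{0,1\}$. Put $\beta=2\nu-n-1+\gamma$. Then, for all $q=[w,y,k]\in\U$,
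\begin{align*}
\int_\U|f(p)|^2\frac{h^\beta\,k^\gamma}{|\rho(p,q)|^{2\nu+2\gamma}}\,dV(p)\ge\frac{c\,4^\nu\pi^n}{\nu^{2+\gamma}}\,\frac{\Gamma(\beta+1)}{\Gamma(\beta+n)}\,|f(q^{[\nu]})|^2 .
\end{align*}
\end{lem}

\begin{proof}
The affine automorphism
\begin{align*}
(z,\zeta)\longmapsto\big(w+\sqrt k\,z,\ \eta-ik+k\zeta+2i\sqrt k\,\langle z,w\rangle\big)
\end{align*}
of $\U$ multiplies $h$ and $\rho$ by $k$, and $dV$ by $k^{n+1}$. It sends $(0,i)$ to $q$ and $(0,i(\nu+1))$ to $q^{[\nu]}$. So we may assume that $q=(0,i)$. Then $|\rho(p,q)|=|\zeta+i|/2$.

Fix $\zeta$, and write $v=\operatorname{Im}\zeta$. The function $z\mapsto|f(z,\zeta)|^2$ is subharmonic, whence
\begin{align*}
\int_{|z|^2<v}|f(z,\zeta)|^2(v-|z|^2)^\beta\,dV(z)\ge\pi^d\,\frac{\Gamma(\beta+1)}{\Gamma(\beta+n)}\,v^{2\nu-2+\gamma}\,|f(0,\zeta)|^2 .
\end{align*}
On the disc $|\zeta-i(\nu+1)|\le1$ we have $v\ge\nu$ and $|\zeta+i|\le\nu+3$. Therefore
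\begin{align*}
v^{2\nu-2+\gamma}\,|\zeta+i|^{-2\nu-2\gamma}\ge e^{-6}(\nu+3)^{-2-\gamma}
\end{align*}
there. Integrating over this disc and using subharmonicity in $\zeta$ finishes the proof.
\end{proof}

\begin{pro}\label{Prem}
For all $f\in\H_n$,
\begin{align*}
\int|f(q^{[n]})|^2d\mu(q)\le C\,n^2\,\B_n(\mu)\,\|f\|^2 .
\end{align*}
\end{pro}

\begin{proof}
The argument leading to \eqref{Uch} is that of \cite{PTW}, transferred to $\U$. By monotone convergence and Fatou's lemma, we may assume that $\mu$ has compact support in $\U$ and that $f$ is a finite linear combination of reproducing kernels. We normalize $\B_n(\mu)=1$.

The invariant Laplacian of $\U$ is
\begin{align*}
\Delta=4h^2\partial_\zeta\partial_{\bar\zeta}+h\sum_{j=1}^d\big(\partial_{z_j}\partial_{\bar z_j}+2i\bar z_j\partial_\zeta\partial_{\bar z_j}-2iz_j\partial_{z_j}\partial_{\bar\zeta}+4|z_j|^2\partial_\zeta\partial_{\bar\zeta}\big).
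\end{align*}
Thus $\Delta u$ is the trace of the complex Hessian of $u$ against a positive matrix. In the coordinates $[z,x,h]$, with $Z_j=\partial_{z_j}+i\bar z_j\partial_x$, it reads
\begin{align}\label{Del}
\Delta=h^2(\partial_h^2+\partial_x^2)-(n-1)h\,\partial_h+\frac h2\sum_{j=1}^d(Z_j\bar Z_j+\bar Z_jZ_j).
\end{align}
For $\rho=\rho(\cdot,q)$ we have $\partial_\zeta\rho=1/(2i)$ and $Z_j\rho=\bar z_j-\bar w_j$. Since also $\Delta h^n=0$, we find
\begin{align}\label{Delk}
\Delta\frac{h^n}{|\rho|^{2n}}=n^2\frac{h^n}{|\rho|^{2n+2}}\big(h^2+h|z-w|^2-2h\operatorname{Re}\rho\big)=-n^2\frac{h^{n+1}k}{|\rho|^{2n+2}} .
\end{align}

Set
\begin{align*}
\varphi(p)=\int\frac{h^n}{|\rho(p,q)|^{2n}}\,d\mu(q),\qquad u=|f|^2e^{-\varphi}.
\end{align*}
Then $0\le\varphi\le1$, and $\Delta\varphi\le0$ by \eqref{Delk}. For any two complex coordinates, indexed by $j$ and $l$,
\begin{align*}
\partial_j\bar\partial_lu=e^{-\varphi}\Big((\partial_jf-f\partial_j\varphi)\overline{(\partial_lf-f\partial_l\varphi)}-|f|^2\partial_j\bar\partial_l\varphi\Big).
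\end{align*}
Consequently,
\begin{align}\label{sub}
\Delta u\ge e^{-1}|f|^2(-\Delta\varphi).
\end{align}

The function $u$ is smooth up to $h=0$. Together with its derivatives of order at most two along $\partial_h,\partial_x,Z_j,\bar Z_j$, it is $O((1+h+|z|^2+|x|)^{-2n})$, with a constant depending on $n$, $f$ and $\mu$. Let $W(h)=\iint u[z,x,h]\,dV(z)\,dx$. Then $W$ and $W'$ are $O((1+h)^{-n})$. The horizontal terms of \eqref{Del} integrate to zero over each level set of $h$, so
\begin{align*}
\int_\U\Delta u\,\frac{dV}h=\int_0^\infty\big(hW''-(n-1)W'\big)dh=n\,W(0).
\end{align*}
By \eqref{Pl} and \eqref{PW}, $W(0)\le4\pi^n\|f\|^2/\Gamma(n)$. Combining this with \eqref{sub} and \eqref{Delk}, we arrive at
\begin{align}\label{Uch}
\int\Big(\int_\U|f(p)|^2\frac{h^nk}{|\rho(p,q)|^{2n+2}}\,dV(p)\Big)d\mu(q)\le\frac{4e\,\pi^n}{n\,\Gamma(n)}\,\|f\|^2 .
\end{align}

Now use Lemma \ref{mean} with $\nu=n$ and $\gamma=1$, so that $\beta=n$. Since
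\begin{align*}
\frac{4^n\,n!}{(2n-1)!}=\frac2{\Gamma(n)}\,4^n\binom{2n}{n}^{-1}\ge\frac2{\Gamma(n)},
\end{align*}
the inner integral in \eqref{Uch} is at least $c\,\pi^nn^{-3}\Gamma(n)^{-1}|f(q^{[n]})|^2$. The proposition follows.
\end{proof}

\subsection{Proof of Theorem \ref{TH}}

Recall that $C_n=C_{n,n}$. The lower bound in \eqref{main} is Proposition \ref{Plow}. For the upper bound, Propositions \ref{Ploc} and \ref{Prem} give, for every $f\in\H_n$,
\begin{align*}
\int|f|^2d\mu&\le2\int|f(p)-f(p^{[n]})|^2d\mu(p)+2\int|f(p^{[n]})|^2d\mu(p)\\
&\le C\Big(n^4\Big(\frac32\Big)^{n-1}+n^2\Big)\B_n(\mu)\,\|f\|^2 .
\end{align*}
This proves the theorem. \qed

\section{The case of weighted Bergman spaces}\label{S6}

\begin{theo}\label{THB}
Let $n\ge3$ and $\nu\ge n+1$. Then
\begin{align*}
2^{\frac{n-1}2}\le C_{n,\nu}\le C\,\nu^4\Big(\frac32\Big)^n .
\end{align*}
\end{theo}

The value $\nu=n+1$ corresponds to the unweighted Bergman space of $\mathbb{B}_n$.

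\begin{proof}
Propositions \ref{Plow} and \ref{Ploc} cover these values of $\nu$, so only the remote part has to be estimated. Green's formula is not needed here. Put $\alpha=\nu-n\ge1$. By \eqref{Pl} and \eqref{PW},
\begin{align*}
\int_\U|f|^2h^{\alpha-1}dV=\frac{4\pi^n\,\Gamma(\alpha)}{\Gamma(\nu)}\,\|f\|^2 .
\end{align*}
Since $\int h^\nu|\rho(p,q)|^{-2\nu}d\mu(q)\le\B_\nu(\mu)$ for every $p$, we deduce that
\begin{align*}
\int\Big(\int_\U|f(p)|^2\frac{h^{\nu+\alpha-1}}{|\rho(p,q)|^{2\nu}}\,dV(p)\Big)d\mu(q)\le\frac{4\pi^n\,\Gamma(\alpha)}{\Gamma(\nu)}\,\B_\nu(\mu)\,\|f\|^2 .
\end{align*}
We apply Lemma \ref{mean} with $\gamma=0$, so that $\beta=\nu+\alpha-1$ and $\beta+n=2\nu-1$. The duplication formula gives $\Gamma(2\nu-1)\le4^\nu\Gamma(\nu)^2$. Hence
\begin{align*}
\int|f(q^{[\nu]})|^2d\mu(q)\le C\nu^2\,\frac{\Gamma(\alpha)\Gamma(\nu)}{\Gamma(\nu+\alpha)}\,\B_\nu(\mu)\,\|f\|^2\le C\nu^2\,\B_\nu(\mu)\,\|f\|^2 .
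\end{align*}
Adding the estimate of Proposition \ref{Ploc} completes the proof.
\end{proof}

\section{Appendix}

We explain why the mean value inequality alone cannot give Theorem \ref{THF}: it also applies to operator valued measures, and for those the best constant is exactly $2^d$.

Take $\xi=1$. Let $E$ be a Hilbert space, and consider a measure $P(z)\,d\sigma(z)$, where the $P(z)$ are bounded positive operators on $E$. Define
\begin{align*}
a=\sup_{g\in\F_1\otimes E,\ \|g\|=1}\int\langle P(z)g(z),g(z)\rangle e^{-|z|^2}d\sigma(z),\qquad
b=\sup_w\Big\|\int e^{-|z-w|^2}P(z)\,d\sigma(z)\Big\| .
\end{align*}
Every entire function $g$ with values in $E$ satisfies
\begin{align*}
\|g(z)\|^2e^{-|z|^2}\le\Big(\frac2\pi\Big)^d\int\|g(w)\|^2e^{-|w|^2}e^{-|z-w|^2}dV(w).
\end{align*}
For $z=0$ this is subharmonicity, and the general case follows by replacing $g$ with $g(\cdot+z)e^{-\langle\cdot,z\rangle}$. Applying it to $P(z)^{1/2}g$ and integrating in $z$, we get $a\le2^d\,b$.

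Now take $E=\F_1$ and $d\sigma=\pi^{-d}dV$, and let $P(z)$ be the orthogonal projection onto the reproducing kernel at $\bar z$. Then $a$ is the norm on $L^2(\sigma)$ of the integral operator with kernel $K_1\overline{K_1}=e^{-|z-w|^2}$, so $a=1$. Also, $b$ is the norm of the Toeplitz operator on $\F_1$ with symbol $e^{-|z|^2}$. Its eigenvalues are $2^{-d-j}$, $j\ge0$, so $b=2^{-d}$. Thus $a=2^d\,b$.

The passage from $2^d$ to $(3/2)^d$ therefore uses the fact that the measure is scalar. In our proof this happens when absolute values are taken in Lemma \ref{Schur}.

\end{document}
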